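\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\m}{\mathrm{mindeg}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title[Minimal degree with stabiliser a $2$-group]{An elementary proof of the
minimal degree bound for transitive groups whose stabiliser is a $2$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poto\v{c}nik and Spiga used the classification of finite simple groups to prove
that, in a transitive permutation group of degree $n$ with point stabiliser a
$2$-group and with no non-trivial normal $2$-subgroup, every non-identity
element moves at least $\frac{2}{3}n$ points. We give a self-contained proof of
less than a page. It requires no group theory beyond Lagrange's theorem.
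\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a permutation group on a finite set $\Omega$. For $g\in G$, write
$\Fix_\Omega(g)$ for the set of points fixed by $g$. The {\em minimal degree}
of $G$ is
$$
\m_\Omega(G):=\min_{g\in G\setminus\{1\}}|\Omega\setminus\Fix_\Omega(g)|.
$$
The best-known lower bounds on this parameter concern primitive groups (see, for
example, \cite{GurMag,LS}). This note deals with the following bound of
Poto\v{c}nik and Spiga, in which primitivity is replaced by a condition on the
stabiliser. Here ${\bf O}_2(G)$ is the largest normal $2$-subgroup of $G$.

\begin{theorem}[{\cite[Theorem~1.1]{PS}}]\label{thm:main}
Let $G$ be a transitive permutation group on a finite set $\Omega$. If the point
stabilisers of $G$ are $2$-groups and ${\bf O}_2(G)=1$, then
$\m_\Omega(G)\ge 2|\Omega|/3$.
\end{theorem}

The natural action of $\Sym(3)$ attains the bound. The theorem is an ingredient
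in the study of fixed points of automorphisms of $3$-valent and $4$-valent
graphs in~\cite{PSgraphs}. Its proof in~\cite{PS} is a reduction to almost
simple groups, which are then treated family by family with the help of fixed
point ratio estimates and computer calculations.

The closest earlier work, and the shortest route to Theorem~\ref{thm:main} that
we know of in the literature, is due to Gheri. He proved without the
classification that a $p$-element outside ${\bf O}_p(G)$ lies in at most a
proportion $1/(p+1)$ of the Sylow $p$-subgroups of $G$
\cite[Proposition~2.1]{Gheri}. Theorem~\ref{thm:main} follows from the case
$p=2$ on embedding a point stabiliser in a Sylow $2$-subgroup. Gheri applies the
pigeonhole principle to $p+1$ conjugates of the element, passes to a minimal
counterexample, and invokes Wielandt's zipper lemma on subnormal subgroups to
place the element in a unique maximal subgroup.

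We keep Gheri's pigeonhole step. For involutions it already shows that the
product of any two conjugates has $2$-power order, and from there one short
lemma leads to a normal $2$-subgroup. Thus the zipper lemma, subnormality, the
minimal counterexample and Sylow's theorems can all be dispensed with. The
argument is specific to the prime $2$ and does not recover Gheri's result for
odd primes.

The passage from products of $2$-power order to a normal $2$-subgroup is the
case of involutions in the Baer--Suzuki theorem \cite{Baer,Suzuki}, which we
prove rather than quote. Two devices in our lemma are classical: the choice of a
largest intersection, as in the proof of Alperin and Lyons~\cite{AL}, and the
use of the last term of an Engel-type sequence lying outside a given set, as in
the proof of Baer's theorem on Engel elements (see
\cite[Section~12.3]{Robinson}). Those proofs obtain two elements normalising the
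intersection from the normaliser condition in nilpotent groups. We avoid this as
well: one element is supplied by induction, and the other comes for free,
because an involution $b$ normalises every set of the form $A\cap A^b$.

Our notation is the usual one. We write $a^g:=g^{-1}ag$ and
$A^g:=\{a^g\mid a\in A\}$, and we say that $g$ {\em normalises} the set $A$ if
$A^g=A$. A subset of a group is {\em closed} if it is normalised by each of its
own elements. Subgroups, conjugacy classes and the empty set are closed, and so
are conjugates and intersections of closed sets.

\section{Proof of Theorem~\ref{thm:main}}

The proof rests on a single lemma.

\begin{lemma}\label{lemma:closed}
Let $A\subsetneq B$ be closed sets of involutions in a finite group, and suppose
that the product of any two elements of $B$ has $2$-power order. Then some
element of $B\setminus A$ normalises $A$.
\end{lemma}

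\begin{proof}
We use induction on $|A|$. Choose $b\in B\setminus A$ so that $I:=A\cap A^b$ is
as large as possible. If $I=A$ (in particular, if $A$ is empty), then $b$
normalises $A$ and we are done, so suppose that $I\ne A$. The inductive
hypothesis, applied to the closed sets $I\subsetneq A$, gives an element
$a\in A\setminus I$ normalising $I$. Since $b^2=1$, the element $b$ also
normalises $I$. Define
$$
b_0:=b,\qquad b_{k+1}:=a^{b_k}\quad (k\ge 0).
$$
Every $b_k$ lies in $B\cap\langle a,b\rangle$, and so is an involution
normalising $I$. From $ab_{k+1}=(ab_k)^2$ we get $ab_k=(ab)^{2^k}$, and hence
$b_k=a\in A$ for all large $k$. As $b_0\notin A$, some term $c$ of the sequence
satisfies $c\notin A$ and $a^c\in A$. Then $a=(a^c)^c\in A^c$ and
$I=I^c\subseteq A^c$. Therefore $A\cap A^c$ contains $I\cup\{a\}$, contrary to
the choice of $b$.
\end{proof}

We now turn to Theorem~\ref{thm:main}. By transitivity, the stabiliser of every
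point is a $2$-group, so every element with a fixed point has $2$-power order.
Suppose that some $g\in G\setminus\{1\}$ fixes more than $|\Omega|/3$ points.
Replacing $g$ by a suitable power, we may assume that $g$ is an involution. Let
$D$ be its conjugacy class in $G$.

Let $a,b\in D$. Each of $a$, $b$ and $aba$ is conjugate to $g$ and so fixes more
than $|\Omega|/3$ points. Hence two of the three have a common fixed point.
Since
$$
a\cdot b=ab,\qquad aba\cdot a=ab,\qquad aba\cdot b=(ab)^2,
$$
this point is fixed by $(ab)^2$ in every case. Thus $ab$ has $2$-power order for
all $a,b\in D$.

Choose a $2$-subgroup $H$ of $G$ for which the closed set $A:=D\cap H$ is as
large as possible. If $A\ne D$, then Lemma~\ref{lemma:closed} gives an
involution $b\in D\setminus A$ normalising $A$. But then
$\langle A\rangle\langle b\rangle$ is a $2$-subgroup containing $A\cup\{b\}$,
contrary to the choice of $H$. So $D\subseteq H$, and $\langle D\rangle$ is a
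non-trivial normal $2$-subgroup of $G$. This contradicts ${\bf O}_2(G)=1$, and
the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{AL} J.~Alperin and R.~Lyons, On conjugacy classes of $p$-elements,
\textit{J. Algebra} \textbf{19} (1971), 536--537.

\bibitem{Baer} R.~Baer, Engelsche Elemente Noetherscher Gruppen,
\textit{Math. Ann.} \textbf{133} (1957), 256--270.

\bibitem{Gheri} P.~Gheri, Subnormalizers and the degree of nilpotence in finite
groups, \textit{Proc. Amer. Math. Soc.}, doi:10.1090/proc/15080;
arXiv:2001.08128.

\bibitem{GurMag} R.~Guralnick and K.~Magaard, On the minimal degree of a
primitive permutation group, \textit{J. Algebra} \textbf{207} (1998), 127--145.

\bibitem{LS} M.~W.~Liebeck and J.~Saxl, Minimal degrees of primitive permutation
groups, with an application to monodromy groups of covers of Riemann surfaces,
\textit{Proc. London Math. Soc. (3)} \textbf{63} (1991), 266--314.

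\bibitem{PS} P.~Poto\v{c}nik and P.~Spiga, On the minimal degree of a transitive
permutation group with stabilizer a $2$-group, \textit{J. Group Theory}
\textbf{24} (2021); arXiv:2004.07167.

\bibitem{PSgraphs} P.~Poto\v{c}nik and P.~Spiga, On the number of fixed points
of automorphisms of vertex-transitive graphs of bounded valency,
arXiv:1909.05456.

\bibitem{Robinson} D.~J.~S.~Robinson, \textit{A Course in the Theory of Groups},
2nd ed., Graduate Texts in Mathematics \textbf{80}, Springer, New York, 1996.

\bibitem{Suzuki} M.~Suzuki, Finite groups in which the centralizer of any
element of order $2$ is $2$-closed, \textit{Ann. of Math. (2)} \textbf{82}
(1965), 191--212.

\end{thebibliography}

\end{document}
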